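\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\T}{\mathbb{T}^d}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dv}{div}

\title{Global weak solutions of the compressible Brinkman system:\\
A short proof for non-monotone pressure laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This note gives a short proof of a theorem of D.~Bresch and P.-E.~Jabin:
the compressible Brinkman system with a non-monotone pressure of growth
$\rho^\gamma$, $\gamma>1$, has global weak solutions for all data of finite energy.
The oscillations of the density are measured by the variance of $\sqrt\rho$.
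This variance satisfies a linear differential inequality with an unbounded
coefficient, and conservation of mass forces it to vanish. The proof uses no
doubling of variables, no weights and no maximal or square functions, and the
solutions are obtained in a single limit. It also shows that the growth
condition on $P'$ at large densities can be removed.
\end{abstract}

\section{Introduction}

We study a density $\rho$ and a velocity $u$ on the torus $\T$, coupled through
\[
\partial_t\rho+\dv(\rho u)=0,\qquad -\mu\Delta u+\alpha u+\nabla P(\rho)=S .
\]
This Brinkman system describes slow compressible flows in tissues and porous
media, where $P$ need not be increasing. The difficulty in constructing weak
solutions is to exclude oscillations of the density.

For increasing $P$, the method of P.-L.~Lions \cite{Li2} does this by means of a
defect measure whose integral cannot increase in time. E.~Feireisl \cite{Fe}
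allowed $P$ to be non-monotone on a bounded range of densities; the defect then
obeys a Gronwall inequality with a constant coefficient. Pressures which are
non-monotone at arbitrarily large densities were treated by Bresch and Jabin, in
\cite{BJ2} for the Navier--Stokes equations and in \cite{BJ1} for the system above;
see also \cite{BMZ} for two fluids. They estimate $|\rho(t,x)-\rho(t,y)|$ against
singular kernels and transported weights, using maximal and square functions, and
afterwards remove the weights. Their construction goes through a Galerkin scheme, an
artificial viscosity and a modified pressure, and it also relies on \cite{Fe}.
When $\alpha=0$, $S=0$ and the initial density is bounded, M.~Szlenk \cite{Sz}
proved existence and uniqueness by a Lagrangian method, with no growth condition on
$P'$. That method rests on an $L^\infty$ bound for $\rho$, which is not available
for the data considered here.

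We show that the theorem of \cite{BJ1} follows from a defect argument after all.
Let $D$ be the variance of $\sqrt\rho$ along a sequence of approximate solutions.
An elementary inequality on $P$ gives
\[
0\le D\le\rho,\qquad \partial_tD+\dv(Du)\le C(1+\rho^\gamma)\,D,\qquad D|_{t=0}=0 .
\]
Gronwall's lemma does not apply, since the coefficient is unbounded. We look instead
at the mass of $(\rho-jD)_+$ and let $j\to\infty$; this shows that all the mass
stays in $\{D=0\}$. The construction is shortened as well. We derive the a priori
bounds without using the physical energy, which is not convex, so that adding
$k^{-1}\Delta\rho$ to the continuity equation is the only change made to the system.
Besides textbook linear theory, we use two classical results: the commutator lemma of
DiPerna and Lions and the Aubin--Lions--Simon lemma. Both are stated in the Appendix.

Several ingredients come from earlier work. The effective flux and the defects
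$\rho-(\overline{\rho^\theta})^{1/\theta}$, of which $D$ is the case $\theta=1/2$,
are due to Lions \cite[Chapter 5]{Li2}. Bounding the non-monotone contribution by the
defect itself is the idea of \cite{Fe}, and artificial viscosity is classical
\cite{Li2,FNP}. Lemma~\ref{lem:P} is a version of the case analysis of the pressure
in \cite{BJ1}, and the condition $\rho G\in L^1$ in Proposition~\ref{prop:crit} is the
one that controls the weights there. A related uniqueness theorem, for continuity
equations with an integrable damping term, is due to Colombo, Crippa and Spirito
\cite{CCS}.

\section{Equations and main result}

Fix $d\ge1$, $0<T<\infty$ and $\mu,\alpha>0$. We write $Q=(0,T)\times\T$, normalize
$|\T|=1$, and denote by $\|\cdot\|_q$ the norm of $L^q(\T)$. The problem is
\begin{equation}\label{eq:sys}
\left\{
\begin{aligned}
&\partial_t\rho+\dv(\rho u)=0,\qquad \rho|_{t=0}=\rho_0,\\
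&-\mu\Delta u+\alpha u+\nabla P(\rho)=S .
\end{aligned}
\right.
\end{equation}
The pressure is continuous on $[0,\infty)$ and locally Lipschitz on $(0,\infty)$, with
$P(0)=0$. We assume that, for some $\gamma>1$ and $C_0,\bar P>0$,
\begin{align}
C_0^{-1}s^\gamma-C_0\le P(s)&\le C_0s^\gamma+C_0 &&\text{for all }s\ge0,\label{eq:P1}\\
|P'(s)|&\le\bar P s^{\gamma-1} &&\text{for a.e. }s>0.\label{eq:P2}
\end{align}
Given a reference density $\rho^\star>0$, set $e(s)=\int_{\rho^\star}^sP(z)z^{-2}\,dz$.

\begin{theorem}[Bresch--Jabin \cite{BJ1}]\label{thm:main}
Let $P$ be as above, let $S\in L^2(0,T;H^{-1}(\T))$, and let
\[
\rho_0\ge0,\qquad 0<M_0=\int_{\T}\rho_0<\infty,\qquad
E_0=\int_{\T}\rho_0e(\rho_0)<\infty .
\]
Then \eqref{eq:sys} has a solution in the sense of distributions, with $\rho\ge0$ and
\[
\rho\in L^\infty(0,T;L^\gamma(\T))\cap L^{2\gamma}(Q)\cap
C([0,T];L^\gamma(\T)\ \mathrm{weak}),\qquad u\in L^2(0,T;H^1(\T)).
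\]
For every $t\in[0,T]$ it satisfies the energy inequality
\begin{equation}\label{eq:energy}
\int_{\T}[\rho e(\rho)](t)+\int_0^t\!\!\int_{\T}\bigl(\mu|\nabla u|^2+\alpha|u|^2\bigr)
\le E_0+\int_0^t\langle S,u\rangle .
\end{equation}
\end{theorem}

\begin{remark}
The proof also gives $\rho\in C([0,T];L^1(\T))$, and equality in \eqref{eq:energy} for
a.e.\ $t$.
\end{remark}

\begin{remark}
In \cite{BJ1} the energy inequality is displayed with $\sup_t$ on the first term alone
and with both time integrals over $(0,T)$. It has to be understood as
\eqref{eq:energy}. Read literally with $S=0$, it would force $u=0$, which is
impossible unless $P(\rho_0)$ is constant.
\end{remark}

\section{The compactness method}

For a given $u\in L^2(0,T;H^1(\T))$, put $\cL f=\partial_tf+\dv(fu)$. We say that
\emph{$\cL f\ge g$ with datum $f_0$} if
\[
-\int_Qf\,(\partial_t\varphi+u\cdot\nabla\varphi)-\int_{\T}f_0\,\varphi(0)
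\ge\int_Qg\varphi
\qquad\text{for all }0\le\varphi\in C_c^\infty([0,T)\times\T),
\]
and likewise for $\le$ and $=$. If $f\in L^2(Q)$ and $g$, $f_0$ are integrable, this
inequality implies
\begin{equation}\label{eq:kato}
\int_{\T}f_+(t)\ge\int_{\T}(f_0)_++\int_0^t\!\!\int_{\T}g\,\one_{\{f>0\}}
\qquad\text{for a.e. }t .
\end{equation}
This is a standard instance of renormalization; see Lemma~\ref{lem:ren} in the Appendix.

\subsection{The compactness criterion}

The following statement takes the place of Gronwall's lemma.

\begin{proposition}\label{prop:crit}
Let $\rho\in L^2(Q)$, $0\le D\le\rho$, and $G\ge0$ with $\rho G\in L^1(Q)$. Suppose that
\[
\cL\rho=0\ \text{ with datum }\rho_0\in L^1(\T),\qquad
\cL D\le GD\ \text{ with datum }0 .
\]
Then $D=0$ a.e.
\end{proposition}

\begin{proof}
For $j\in\mathbb N$, the function $f=\rho-jD$ satisfies $\cL f\ge-jGD$ with datum
$\rho_0$. Since $jD<\rho$ on $\{f>0\}$, inequality \eqref{eq:kato} gives, for a.e.\ $t$,
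\[
\int_{\T}(\rho-jD)_+(t)\ge\int_{\T}\rho_0-\int_Q\rho G\,\one_{\{0<jD<\rho\}} .
\]
As $j\to\infty$ the indicator function tends to $0$ a.e. By dominated convergence and
conservation of mass,
\begin{equation}\label{eq:mass}
\int_{\{D(t)=0\}}\rho(t)\ge\int_{\T}\rho_0=\int_{\T}\rho(t).
\end{equation}
Hence $\rho=0$ a.e.\ on $\{D>0\}$. Since $D\le\rho$, this set is negligible.
\end{proof}

\subsection{An inequality for the pressure}

The coefficient $G$ will come from the next lemma. What matters is that the factor
$1+b^{2\gamma}$ does not involve $a$.

\begin{lemma}\label{lem:P}
There is $C>0$ such that, for all $a,b\ge0$,
\[
b\,(a-b)\bigl(P(b^2)-P(a^2)\bigr)\le C\,(1+b^{2\gamma})\,(a-b)^2 .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:P2}, the Lipschitz constant of $s\mapsto P(s^2)$ on $[0,2b]$ is at most
$Cb^{2\gamma-1}$. This settles the case $a\le2b$. If $a>2b$, then
$0\le b(a-b)\le(a-b)^2$, while $P(b^2)-P(a^2)\le C_0b^{2\gamma}+2C_0$ by \eqref{eq:P1}.
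\end{proof}

\section{Proof of Theorem \ref{thm:main}}

We first record some consequences of the assumptions. The function $P$ is locally
Lipschitz on $[0,\infty)$, and $|P(s)|\le Cs^\gamma$. Therefore $H(s)=se(s)$ belongs to
$C^1([0,\infty))$ and, using \eqref{eq:P1} for the last bound,
\begin{equation}\label{eq:H}
sH'(s)-H(s)=P(s),\qquad |H'(s)|\le C(1+s^{\gamma-1}),\qquad H(s)\ge C^{-1}s^\gamma-C .
\end{equation}
In particular $\rho_0\in L^\gamma(\T)$.

Let $\rho_{0,k}=\exp(k^{-1}\Delta)\rho_0$. These functions are smooth and strictly
positive, have mass $M_0$, and converge to $\rho_0$ in $L^\gamma$. Choose
$S_k\in C^\infty([0,T]\times\T)$ converging to $S$ in $L^2(0,T;H^{-1})$. With
$A=\alpha-\mu\Delta$, the approximate system is
\begin{equation}\label{eq:app}
\left\{
\begin{aligned}
&\partial_t\rho_k+\dv(\rho_ku_k)=k^{-1}\Delta\rho_k,\qquad\rho_k|_{t=0}=\rho_{0,k},\\
&u_k=A^{-1}\bigl(S_k-\nabla P(\rho_k)\bigr).
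\end{aligned}
\right.
\end{equation}
We call a solution on $[0,\tau]$ \emph{regular} if $\rho_k$ is continuous and strictly
positive on $[0,\tau]\times\T$ and belongs to $L^2(0,\tau;H^1)\cap H^1(0,\tau;H^{-1})$.
The proof has three parts:
\begin{itemize}
\item a priori estimates for regular solutions;
\item convergence, as $k\to\infty$, to a solution with the required properties;
\item existence of regular solutions on $[0,T]$.
\end{itemize}

\subsection{A priori estimates and control of the unknowns}

A regular solution has mass $M_0$ at all times. For $r>0$ the chain rule gives
\begin{equation}\label{eq:power}
\partial_t\rho_k^r+\dv(\rho_k^ru_k)+(r-1)\rho_k^r\dv u_k
=\frac1k\Delta\rho_k^r-\frac{r(r-1)}k\rho_k^{r-2}|\nabla\rho_k|^2 .
\end{equation}
The operator $\alpha A^{-1}=\alpha\int_0^\infty\exp(-\alpha s+\mu s\Delta)\,ds$ is the
convolution with a function $K\in L^1(\T)$. Taking the divergence of $u_k$, we find the
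effective flux identity
\begin{equation}\label{eq:flux}
\mu\dv u_k=P(\rho_k)-K*P(\rho_k)+\Phi_k,\qquad\Phi_k=\mu A^{-1}\dv S_k .
\end{equation}
The functions $\Phi_k$ are smooth and converge strongly in $L^2(Q)$.

\medskip
\noindent\emph{The nonlocal term.}
Let $2\le q<\infty$ and $X=\|\rho_k^\gamma(t)\|_q$. Interpolating $L^\gamma$ between
$L^1$ and $L^{q\gamma}$ and using the mass, we get $\|\rho_k^\gamma\|_1\le CX^\theta$
with $\theta<1$. Write $K$ as the sum of a function with small $L^1$ norm and a bounded
function. Then Young's inequalities give, for every $\delta>0$,
\begin{equation}\label{eq:K}
\|K*P(\rho_k)\|_q\le\delta X+C_\delta\|\rho_k^\gamma\|_1\le2\delta X+C_{\delta,q}.
\end{equation}

\noindent\emph{Integrability of the density.}
Take $r=(q-1)\gamma>1$, so that $\int\rho_k^{r+\gamma}=X^q$ and
$\|\rho_k^r\|_{q/(q-1)}=X^{q-1}$. Integrate \eqref{eq:power} in space and use
\eqref{eq:flux} and \eqref{eq:P1}:
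\[
\frac{\mu}{r-1}\frac d{dt}\int_{\T}\rho_k^r\le-\mu\int_{\T}\rho_k^r\dv u_k
\le-C_0^{-1}X^q+X^{q-1}\bigl(C_0+\|K*P(\rho_k)\|_q+\|\Phi_k\|_q\bigr).
\]
By \eqref{eq:K} with $\delta$ small, there is $C_q$, independent of $k$ and $\tau$, such that
\begin{equation}\label{eq:apriori}
\frac{\mu}{r-1}\frac d{dt}\int_{\T}\rho_k^{(q-1)\gamma}
+\frac1{2C_0}\int_{\T}\rho_k^{q\gamma}\le C_q\bigl(1+\|\Phi_k\|_q^q\bigr).
\end{equation}
For regular solutions on $[0,T]$, the case $q=2$ and the formula for $u_k$ yield
\begin{equation}\label{eq:bounds}
\sup_k\Bigl(\|\rho_k\|_{L^\infty(0,T;L^\gamma)}+\|\rho_k\|_{L^{2\gamma}(Q)}
+\|P(\rho_k)\|_{L^2(Q)}+\|u_k\|_{L^2(0,T;H^1)}\Bigr)<\infty .
\end{equation}

\subsection{Stability of approximate solutions: Compactness}

\begin{proposition}\label{prop:stab}
Let $(\rho_k,u_k)$ be regular solutions of \eqref{eq:app} on $[0,T]$. Along a
subsequence, $\rho_k\to\rho$ a.e.\ and $u_k\rightharpoonup u$ in $L^2(0,T;H^1)$, and
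$(\rho,u)$ has all the properties stated in Theorem~\ref{thm:main}.
\end{proposition}

\begin{proof}
Put $\sigma_k=\sqrt{\rho_k}$. By \eqref{eq:bounds} we may assume that
\[
\rho_k\rightharpoonup\rho\ \text{ in }L^{2\gamma}(Q),\qquad
\sigma_k\rightharpoonup\sigma\ \text{ in }L^{4\gamma}(Q),\qquad
u_k\rightharpoonup u\ \text{ in }L^2(0,T;H^1),
\]
where $\rho,\sigma\ge0$ and $\rho\in L^\infty(0,T;L^\gamma)$. Expanding the square, we get
\[
(\sigma_k-\sigma)^2\rightharpoonup D:=\rho-\sigma^2\quad\text{in }L^2(Q),
\qquad\text{so that }0\le D\le\rho .
\]
Since $P(\sigma^2)\in L^2(Q)$, we may also assume that
\[
R_k:=(\sigma_k-\sigma)\bigl(P(\sigma^2)-P(\sigma_k^2)\bigr)\rightharpoonup R
\quad\text{in }L^{4/3}(Q).
\]
From now on $\cL$ refers to the limit velocity $u$.

\medskip
\noindent I) \emph{First step: The equations for the weak limits.}
For $r=1/2$, identity \eqref{eq:power} reads
\begin{equation}\label{eq:sqrt}
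\partial_t\sigma_k+\dv(\sigma_ku_k)=\tfrac12\sigma_k\dv u_k+k^{-1}\Delta\sigma_k+m_k,
\qquad m_k\ge0 .
\end{equation}
Integrating over $Q$ shows that $m_k$ is bounded in $L^1(Q)$. Thus $\partial_t\sigma_k$,
like $\partial_t\rho_k$, is bounded in $L^1(0,T;H^{-d-2})$. By the Aubin--Lions--Simon
lemma, $\rho_k\to\rho$ and $\sigma_k\to\sigma$ strongly in $L^2(0,T;H^{-1})$.
Consequently, against test functions in $C^\infty([0,T]\times\T)$,
\begin{equation}\label{eq:prod}
(\rho_k-\rho)v_k\to0,\qquad(\sigma_k-\sigma)v_k\to0
\end{equation}
whenever $v_k$ is bounded in $L^2(0,T;H^1)$. By weak convergence, the same holds when
$v_k$ converges strongly in $L^2(Q)$.

The choice $v_k=u_k$ shows that $\rho_ku_k\to\rho u$ and $\sigma_ku_k\to\sigma u$ in
this sense. Next, \eqref{eq:flux} gives
\[
\mu\sigma_k\dv u_k=\mu\sigma\dv u_k-R_k
+(\sigma_k-\sigma)\bigl(P(\sigma^2)+\Phi_k-K*P(\rho_k)\bigr).
\]
The last term tends to $0$ by \eqref{eq:prod}, because $P(\sigma^2)+\Phi_k$ converges
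in $L^2(Q)$ and $K*P(\rho_k)=\alpha A^{-1}P(\rho_k)$ is bounded in $L^2(0,T;H^2)$.
We drop $m_k$ and pass to the limit in \eqref{eq:app} and \eqref{eq:sqrt}:
\[
\cL\rho=0\ \text{ with datum }\rho_0,\qquad
\cL\sigma\ge\frac12\sigma\dv u-\frac R{2\mu}\ \text{ with datum }\sqrt{\rho_0}.
\]
In the inequality, $\sigma\in L^4(Q)$ and the right-hand side is in $L^{4/3}(Q)$. So we
may renormalize it by Lemma~\ref{lem:ren}(i), with $q=2$ and $\beta(s)=s|s|$. The terms
containing $\dv u$ cancel, and $\cL(\sigma^2)\ge-\sigma R/\mu$ with datum $\rho_0$.
Subtracting,
\begin{equation}\label{eq:D}
\cL D\le\sigma R/\mu\quad\text{with datum }0 .
\end{equation}

\medskip
\noindent II) \emph{Second step: The defect vanishes.}
Lemma~\ref{lem:P} with $a=\sigma_k$ and $b=\sigma$ says that
\[
\sigma R_k\le C(1+\sigma^{2\gamma})(\sigma_k-\sigma)^2 .
\]
Both sides converge weakly in $L^1(Q)$, since $\sigma\in L^4(Q)$ and
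$\sigma^{2\gamma}\in L^2(Q)$. Hence
\[
\sigma R\le C(1+\sigma^{2\gamma})D\le C(1+\rho^\gamma)D .
\]
Both $\rho$ and $G=C(1+\rho^\gamma)/\mu$ are in $L^2(Q)$, so
Proposition~\ref{prop:crit} gives $D=0$. This means that $\sigma_k\to\sqrt\rho$ strongly
in $L^2(Q)$. Along a subsequence $\rho_k\to\rho$ a.e., and then
$P(\rho_k)\rightharpoonup P(\rho)$ in $L^2(Q)$ by \eqref{eq:bounds}. Therefore
$Au+\nabla P(\rho)=S$, and $(\rho,u)$ solves \eqref{eq:sys}.

\medskip
\noindent III) \emph{Third step: Time continuity and energy.}
By Lemma~\ref{lem:ren}(iii), $\rho\in C([0,T];L^1)$ and $\rho(0)=\rho_0$. Together with
the bound in $L^\infty(0,T;L^\gamma)$, this gives weak continuity in $L^\gamma$.

By \eqref{eq:H}, Lemma~\ref{lem:ren}(i) applies to $\rho$ with $q=\gamma$ and $\beta=H$,
extended linearly to $s<0$. It gives $\cL H(\rho)=-P(\rho)\dv u$ with datum $H(\rho_0)$.
Hence, for a.e.\ $t$,
\[
\int_{\T}H(\rho(t))=E_0-\int_0^t\!\!\int_{\T}P(\rho)\dv u .
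\]
The momentum equation holds in $L^2(0,T;H^{-1})$. Testing it with $u$, we get
\[
\int_{\T}P(\rho)\dv u=\int_{\T}\bigl(\mu|\nabla u|^2+\alpha|u|^2\bigr)-\langle S,u\rangle .
\]
So \eqref{eq:energy} is an equality for a.e.\ $t$. Since $\rho\in C([0,T];L^1)$ and $H$
is continuous and bounded below, Fatou's lemma gives \eqref{eq:energy} for every $t$.
\end{proof}

\begin{remark}
The argument is qualitative. Unlike the method of \cite{BJ1,BJ2}, it provides no
explicit modulus of continuity for the translations of $\rho$.
\end{remark}

\subsection{Construction of approximate solutions}

Fix $k$, and extend $P$ by $0$ to a locally Lipschitz function on $\R$. By elliptic
regularity, $A^{-1}\nabla$ is bounded from $L^{2d}(\T)$ to $W^{1,2d}(\T)\subset C(\T)$.
Hence the map $\rho\mapsto\rho\,A^{-1}(S_k(t)-\nabla P(\rho))$ is Lipschitz on bounded
subsets of $C(\T)$, uniformly in $t$. The heat semigroup $W_t=\exp(tk^{-1}\Delta)$
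satisfies $\|\nabla W_tf\|_\infty\le C_kt^{-1/2}\|f\|_\infty$. So the contraction
principle solves
\begin{equation}\label{eq:duhamel}
\rho_k(t)=W_t\rho_{0,k}-\int_0^t\dv W_{t-s}(\rho_ku_k)(s)\,ds,\qquad
u_k=A^{-1}\bigl(S_k-\nabla P(\rho_k)\bigr),
\end{equation}
in $C([0,\tau]\times\T)$ for small $\tau$, and the solution can be continued as long as
$\|\rho_k(t)\|_\infty$ stays bounded.

This solution is regular on every compact interval of existence $[0,\tau]$. Indeed, it
solves a heat equation with source in $L^2(0,\tau;H^{-1})$, so it belongs to
$L^2(0,\tau;H^1)\cap H^1(0,\tau;H^{-1})$. Moreover $u_k$ is bounded, and
$|\dv u_k|\le\Lambda$ for some $\Lambda$ by \eqref{eq:flux}. The weak maximum principle
then gives $\rho_k(t)\ge\exp(-\Lambda t)\min\rho_{0,k}>0$.

We may therefore use \eqref{eq:apriori} with $q=2d+1$. It bounds $\|P(\rho_k(t))\|_{2d}$,
and hence $\|u_k(t)\|_\infty$, by a constant which depends on $k$ but not on
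$\tau\le T$. By \eqref{eq:duhamel},
\[
\|\rho_k(t)\|_\infty\le\|\rho_{0,k}\|_\infty
+C_k\int_0^t(t-s)^{-1/2}\|\rho_k(s)\|_\infty\,ds .
\]
Choose $\lambda$ with $C_k\int_0^\infty s^{-1/2}\exp(-\lambda s)\,ds\le1/2$. Multiplying
by $\exp(-\lambda t)$ and taking the supremum over $[0,\tau]$, we get
$\|\rho_k(t)\|_\infty\le2\exp(\lambda t)\|\rho_{0,k}\|_\infty$. Thus \eqref{eq:app} has a
regular solution on $[0,T]$, and Proposition~\ref{prop:stab} completes the proof of
Theorem~\ref{thm:main}.\qed

\section{More general pressure laws}

This section is not needed for Theorem~\ref{thm:main}. A cut-off in the proof of
Proposition~\ref{prop:crit} removes the growth condition on $P'$, and so covers laws
such as $P(s)=s^\gamma(2+\sin(\exp s))$.

\begin{theorem}\label{thm:gen}
Theorem~\ref{thm:main} remains true if \eqref{eq:P2} is assumed only for a.e.\
$s\in(0,1)$, the other assumptions being unchanged.
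\end{theorem}

\begin{proof}
The function $P$ is still locally Lipschitz on $[0,\infty)$, with $|P(s)|\le Cs^\gamma$.
So only the deduction of $D=0$ from \eqref{eq:D} has to be changed. Let $N\in\mathbb N$.
For $b^2\le2N$ and all $a\ge0$, the proof of Lemma~\ref{lem:P} gives the same inequality
with a constant $C_N$ in place of $C(1+b^{2\gamma})$. Since $\sigma^2\le\rho$, passing to
the weak limit yields $\sigma R\le C_ND$ a.e.\ on $\{\rho\le2N\}$.

Take $\chi\in C_c^1((-2,2))$ with $0\le\chi\le1$ and $\chi=1$ on $[0,1]$, and set
$b_N(s)=s\chi(s/N)$. By Lemma~\ref{lem:ren}(i), $\cL b_N(\rho)=g_N$ with datum
$b_N(\rho_0)$, where $|g_N|\le C\rho\,|\dv u|\,\one_{\{\rho\ge N\}}$. In particular
$g_N\to0$ in $L^1(Q)$. The function $f=b_N(\rho)-jD$ satisfies
$\cL f\ge g_N-j\sigma R/\mu$, and on $\{f>0\}$ we have $jD<\rho\le2N$. So
\eqref{eq:kato} gives, for a.e.\ $t$,
\[
\int_{\T}(\rho-jD)_+(t)\ge\int_{\T}f_+(t)\ge\int_{\T}b_N(\rho_0)-\|g_N\|_{L^1(Q)}
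-\frac{C_N}\mu\int_Q\rho\,\one_{\{0<jD<\rho\}} .
\]
Letting $j\to\infty$ and then $N\to\infty$, we recover \eqref{eq:mass}. Hence $D=0$.
\end{proof}

\section{Appendix}

We use the following two classical results.

\medskip
\noindent\emph{The Aubin--Lions--Simon lemma} \cite[Corollary 4]{Si}.
Let $B_0\subset B\subset B_1$ be Banach spaces, the first embedding being compact and
the second continuous. A sequence which is bounded in $L^2(0,T;B_0)$, and whose time
derivatives are bounded in $L^1(0,T;B_1)$, is relatively compact in $L^2(0,T;B)$. We
applied this with $L^2\subset H^{-1}\subset H^{-d-2}$.

\medskip
\noindent\emph{The commutator lemma} \cite[Lemma II.1]{DL}, \cite[Lemma 2.3]{Li1}.
Let the subscript $\varepsilon$ denote convolution in $x$ with a standard nonnegative
mollifier. If $f\in L^2(Q)$ and $u\in L^2(0,T;H^1)$, then
\[
r^\varepsilon:=\dv(f_\varepsilon u)-\dv\bigl((fu)_\varepsilon\bigr)\longrightarrow0
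\quad\text{in }L^1(Q)\text{ as }\varepsilon\to0 .
\]

The renormalization property of \cite{DL} follows from this. We include the proof
because we need it for inequalities.

\begin{lemma}\label{lem:ren}
Let $u\in L^2(0,T;H^1)$, $q\ge1$, $f\in L^{2q}(Q)$, $f_0\in L^q(\T)$ and
$(1+|f|^{q-1})g\in L^1(Q)$. Suppose that $\cL f\ge g$ with datum $f_0$.
\begin{itemize}
\item[(i)] If $\beta\in C^1(\R)$ is nondecreasing and $|\beta'(s)|\le C(1+|s|^{q-1})$, then
\[
\cL\beta(f)\ge\beta'(f)g+\bigl(\beta(f)-f\beta'(f)\bigr)\dv u
\quad\text{with datum }\beta(f_0).
\]
If $\cL f=g$, then equality holds and $\beta$ need not be monotone.
\item[(ii)] Inequality \eqref{eq:kato} holds.
\item[(iii)] If $\cL f=0$ with datum $f_0$, then $f\in C([0,T];L^1(\T))$ and $f(0)=f_0$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Assume first that $\beta'$ is bounded. For integrable functions of $t$ alone,
$y'\ge h$ with datum $y_0$ implies $\beta(y)'\ge\beta'(y)h$ with datum $\beta(y_0)$. To
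see this, extend $y$ by $y_0$ and $h$ by $0$ to $t<0$, and mollify in time. We apply this
fact, for a.e.\ $x$, to
$\partial_tf_\varepsilon\ge g_\varepsilon+r^\varepsilon-\dv(f_\varepsilon u)$, and obtain
\[
\cL\beta(f_\varepsilon)\ge\beta'(f_\varepsilon)(g_\varepsilon+r^\varepsilon)
+\bigl(\beta(f_\varepsilon)-f_\varepsilon\beta'(f_\varepsilon)\bigr)\dv u
\quad\text{with datum }\beta((f_0)_\varepsilon).
\]
We can let $\varepsilon\to0$, because $f_\varepsilon\to f$ in $L^2(Q)$ and
$g_\varepsilon+r^\varepsilon\to g$ in $L^1(Q)$. For general $\beta$, truncate $\beta'$ at
$\pm n$, keep the value $\beta(0)$, and let $n\to\infty$. Dominated convergence applies,
since $1+|f|^q\in L^2(Q)$ and $(1+|f|^{q-1})g\in L^1(Q)$. If $\cL f=g$, every step is an
equality and the sign of $\beta'$ plays no role.

(ii) Apply (i) to $\beta(s)=(s_+^2+\delta^2)^{1/2}$, for which $0\le\beta'\le1$ and
$|\beta-s\beta'|\le\delta$. Letting $\delta\to0$ gives $\cL f_+\ge g\one_{\{f>0\}}$ with
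datum $(f_0)_+$. Now take test functions depending only on $t$.

(iii) The function $w=f_\varepsilon-f_{\varepsilon'}$ is smooth in $x$, absolutely
continuous in $t$, and satisfies $\cL w=r^\varepsilon-r^{\varepsilon'}$. Multiplying by
$\operatorname{sign}w$ and integrating, we get
\[
\sup_t\|w(t)\|_1\le\|(f_0)_\varepsilon-(f_0)_{\varepsilon'}\|_1
+\|r^\varepsilon-r^{\varepsilon'}\|_{L^1(Q)} .
\]
Thus $(f_\varepsilon)$ is Cauchy in $C([0,T];L^1(\T))$, with
$f_\varepsilon(0)=(f_0)_\varepsilon\to f_0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BJ1} D.~Bresch, P.-E.~Jabin. Global weak solutions of PDEs for compressible
media: a compactness criterion to cover new physical situations. In \emph{Shocks,
Singularities and Oscillations in Nonlinear Optics and Fluid Mechanics}, Springer INdAM
Series 17, 2017. arXiv:1602.04373.

\bibitem{BJ2} D.~Bresch, P.-E.~Jabin. Global existence of weak solutions for compressible
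Navier--Stokes equations: thermodynamically unstable pressure and anisotropic viscous
stress tensor. \emph{Ann. of Math.} 188 (2018), 577--684.

\bibitem{BMZ} D.~Bresch, P.~B.~Mucha, E.~Zatorska. Finite-energy solutions for
compressible two-fluid Stokes system. \emph{Arch. Ration. Mech. Anal.} 232 (2019),
987--1029.

\bibitem{CCS} M.~Colombo, G.~Crippa, S.~Spirito. Renormalized solutions to the continuity
equation with an integrable damping term. \emph{Calc. Var. Partial Differential
Equations} 54 (2015), 1831--1845.

\bibitem{DL} R.~J.~DiPerna, P.-L.~Lions. Ordinary differential equations, transport
theory and Sobolev spaces. \emph{Invent. Math.} 98 (1989), 511--547.

\bibitem{Fe} E.~Feireisl. Compressible Navier--Stokes equations with a non-monotone
pressure law. \emph{J. Differential Equations} 184 (2002), 97--108.

\bibitem{FNP} E.~Feireisl, A.~Novotn\'y, H.~Petzeltov\'a. On the existence of globally
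defined weak solutions to the Navier--Stokes equations. \emph{J. Math. Fluid Mech.} 3
(2001), 358--392.

\bibitem{Li1} P.-L.~Lions. \emph{Mathematical Topics in Fluid Mechanics, Vol.~1:
Incompressible Models}. Oxford University Press, 1996.

\bibitem{Li2} P.-L.~Lions. \emph{Mathematical Topics in Fluid Mechanics, Vol.~2:
Compressible Models}. Oxford University Press, 1998.

\bibitem{Si} J.~Simon. Compact sets in the space $L^p(0,T;B)$. \emph{Ann. Mat. Pura
Appl.} 146 (1987), 65--96.

\bibitem{Sz} M.~Szlenk. Weak solutions for the Stokes system for compressible fluids
with general pressure. arXiv:2103.08726 (2021).

\end{thebibliography}

\end{document}
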